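\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\add{\operatorname{\mathsf{add}}}
\def\cm{\mathsf{CM}}
\def\depth{\operatorname{depth}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\G{\mathcal{G}}
\def\ge{\geqslant}
\def\height{\operatorname{ht}}
\def\hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\p{\mathfrak{p}}
\def\pd{\operatorname{pd}}
\def\q{\mathfrak{q}}
\def\rr{\mathfrak{r}}
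\def\Rh{{\widehat{R}}}
\def\rhom{\operatorname{\mathbf{R}Hom}}
\def\sing{\operatorname{Sing}}
\def\spec{\operatorname{Spec}}
\def\syz{\Omega}
\def\X{\mathcal{X}}
\def\xx{\boldsymbol{x}}
\begin{document}
\title[Contravariantly finite resolving subcategories]{Contravariantly finite resolving subcategories over commutative noetherian rings are glued from trivial ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the contravariantly finite resolving subcategories of finitely generated modules over an arbitrary commutative noetherian ring, in terms of pairs of subsets of the spectrum. Over a local ring they are the free modules, all modules and, when the ring is Cohen--Macaulay with Gorenstein formal fibers, the maximal Cohen--Macaulay modules. This frees a theorem of Mifune and Tanigawa from both the henselian and the local hypothesis, and turns it into a necessary and sufficient condition. As applications, we answer a question on totally reflexive precovers recorded by Christensen, Foxby and Holm, and show that a Cohen--Macaulay local ring has Gorenstein formal fibers exactly when its henselization has a canonical module.
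\end{abstract}
\maketitle

\section{Introduction}
A subcategory of a module category is contravariantly finite, in the sense of Auslander--Smal{\o} \cite{AS1980}, when every module can be approximated by its objects.
Among the resolving subcategories of Auslander--Bridger \cite{AB1969}, those with this property are tied to cotilting modules by the work of Auslander--Reiten \cite{AR1991}.
The basic example in commutative algebra is due to Auslander--Buchweitz \cite{AB1989}: it consists of the maximal Cohen--Macaulay modules over a Cohen--Macaulay local ring with a canonical module.

Let $R$ be a commutative noetherian ring.
We write $\mod R$ for the category of finitely generated $R$-modules, and $\add R$ and $\cm(R)$ for the subcategories of projective and of maximal Cohen--Macaulay modules.
Takahashi \cite{T2011} proved that these three are the only contravariantly finite resolving subcategories over a henselian Gorenstein local ring.
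The strongest result of this kind known to us is the following recent one \cite[Theorem 1.2]{MT}.
\begin{thm}[Mifune--Tanigawa]\label{int_MT}
Over a henselian local ring $R$, a contravariantly finite resolving subcategory of $\mod R$ different from $\add R$ and $\mod R$ can exist only if $R$ is Cohen--Macaulay, and it is then equal to $\cm(R)$.
\end{thm}
\noindent
The henselian hypothesis supplies the minimal approximations on which the proof rests.
Moreover, the theorem does not decide whether $\cm(R)$ actually occurs; for this, \cite[Corollary 4.1]{MT} assumes a canonical module.
Our first result removes the hypothesis and decides the question.
\begin{thm}[Theorem \ref{localthm}]\label{int_local}
Let $R$ be a local ring.
A resolving subcategory $\X$ of $\mod R$ is contravariantly finite if and only if $\X=\add R$, or $\X=\mod R$, or $R$ is Cohen--Macaulay with Gorenstein formal fibers and $\X=\cm(R)$.
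\end{thm}
\noindent
In particular, $\cm(R)$ can be contravariantly finite when $R$ has no canonical module, and it can fail to be so for a domain of dimension one; see Example \ref{ex_local}.

Over a nonlocal ring, different primes can exhibit different members of this list.
Let $\spec^+R$ be the set of primes of positive height, and $\sing R$ the set of primes $\p$ such that $R_\p$ is not regular.
For $A\subseteq W\subseteq\spec R$, we call $A$ \emph{saturated in $W$} if $\p\in A\Leftrightarrow\q\in A$ for all primes $\p\subseteq\q$ in $W$.
We call a pair $(A,B)$ of subsets of $\spec R$ \emph{admissible} if it satisfies three conditions.
\begin{enumerate}
\item[(A1)]
$A$ is a saturated subset of $\spec^+R$, $B$ is a saturated subset of $\sing R$, and $A\cap\sing R\subseteq B$.
\item[(A2)]
For each $\q\in B\setminus A$, the ring $R_\q$ is Cohen--Macaulay and has Gorenstein formal fibers.
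\item[(A3)]
For each $\p\in\spec^+R$ there is $s\in R\setminus\p$ such that $R_\q/\p R_\q$ is Gorenstein for all $\q\in B\setminus A$ with $\p\subseteq\q$ and $s\notin\q$.
\end{enumerate}
Our main theorem is a complete classification, with no assumption on the ring.
\begin{thm}[Theorem \ref{mainthm}]\label{int_main}
Let $R$ be a commutative noetherian ring.
Sending $(A,B)$ to
\[
\X(A,B)=\left\{M\in\mod R\;\middle|\;
\begin{array}{l}
M_\p\text{ is free for all }\p\notin A\cup B,\\
M_\p\in\cm(R_\p)\text{ for all }\p\in B\setminus A
\end{array}\right\}
\]
gives a bijection from the admissible pairs onto the contravariantly finite resolving subcategories of $\mod R$.
\end{thm}
\noindent
If $R$ is excellent, then (A2) and (A3) only ask that $B\setminus A$ lie in the Cohen--Macaulay locus.
For instance, the coordinate ring of a normal complex affine surface with $n$ singular points has exactly $2^n+1$ contravariantly finite resolving subcategories (Corollary \ref{cor_affine}).

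The proofs also give the following results on local rings.
Here $\cm_0(R)$ consists of the maximal Cohen--Macaulay modules that are free at all nonmaximal primes.
\begin{thm}[Corollary \ref{cor_hens}, Proposition \ref{prop_k} and Corollary \ref{cor_gc}]\label{int_app}
Let $R$ be a local ring with residue field $k$.
\begin{enumerate}[\rm(1)]
\item
If $R$ is Cohen--Macaulay, then its formal fibers are Gorenstein if and only if its henselization has a canonical module.
\item
Let $\X\ne\add R$ be a resolving subcategory of $\mod R$ with $k\notin\X$.
If $k$ has a right $\X$-approximation, then $R$ is Cohen--Macaulay with Gorenstein formal fibers and $\cm_0(R)\subseteq\X\subseteq\cm(R)$.
\item
If $k$ has a right approximation by totally reflexive modules, then $R$ is Gorenstein or all totally reflexive $R$-modules are free.
\end{enumerate}
\end{thm}
\noindent
Assertion (1) should be compared with the existence of dualizing complexes over excellent henselian local rings, which goes back to Hinich \cite{Hin}; see also \cite{Lyu}.
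Assertion (2) strengthens \cite[Proposition 4.5]{MT}, where $R$ is henselian and the first inclusion requires that $\X$ contain a canonical module.
Assertion (3) answers a question in \cite[Section 5]{CFH}; the henselian case is due to Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST}.

Theorem \ref{int_local} does not follow by applying Theorem \ref{int_MT} to the completion; see Remark \ref{rem_naive}.
Our main tool is a form of Wakamatsu's lemma for approximations that need not be minimal (Lemma \ref{wak}).
Its conclusion holds over the completions at all primes of an open set, which makes it suitable for both the local and the global problem.
We combine it with the key lemma of \cite{MT} and with a construction of Eklof--Trlifaj \cite{ET}.

Section 2 develops these tools and proves Theorem \ref{int_local}.
Section 3 passes from local to arbitrary rings and proves Theorem \ref{int_main}.
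Section 4 contains examples and the proof of Theorem \ref{int_app}.
\begin{conv}
The rings $R,S,T$ are commutative and noetherian, and subcategories are strictly full.
Modules are finitely generated unless they are called arbitrary.
The zero module counts as free, maximal Cohen--Macaulay and of finite injective dimension, and has depth $\infty$.
If $R$ is local, then $\m$, $k$ and $\Rh$ are its maximal ideal, residue field and completion.
Unadorned tensor products are taken over $R$.
\end{conv}

\section{Proof of the local theorem}
This section leads to Theorem \ref{localthm}.
The first lemmas are stated over any ring, since they are needed again in Section 3.
We start with terminology and with the known facts that we use.
\begin{dfn}
Let $\X$ be a subcategory of $\mod R$.
\begin{enumerate}[\rm(1)]
\item
The direct summands of finite direct sums of objects of $\X$ form the subcategory $\add\X$.
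The modules $N$ with $\Ext_R^{>0}(X,N)=0$ for all $X\in\X$ form the subcategory $\X^\perp$.
\item
We call $\X$ \emph{resolving} if $R\in\X$ and $\X$ is stable under direct summands, extensions and kernels of surjections.
By a \emph{syzygy} of a module we mean its $n$-th syzygy, for some $n\ge0$, in some resolution by modules in $\add R$.
\item
A \emph{right $\X$-approximation} of $M$ is a map $f:X\to M$ with $X\in\X$ through which all maps from objects of $\X$ to $M$ factor.
If each $M\in\mod R$ has one, then $\X$ is \emph{contravariantly finite}.
When $R\in\X$, right $\X$-approximations are surjective.
\item
For a flat $R$-algebra $S$ we put $\X_S=\add\{X\otimes S\mid X\in\X\}\subseteq\mod S$.
We abbreviate $\X_{R_\p}$ to $\X_\p$.
\item
A local ring $R$ has \emph{Gorenstein formal fibers} if $\Rh_P/(P\cap R)\Rh_P$ is Gorenstein for all $P\in\spec\Rh$.
This holds when $R$ is artinian or Gorenstein.
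\end{enumerate}
\end{dfn}
\begin{rem}\label{facts}
\begin{enumerate}[\rm(1)]
\item
If $\X$ is resolving, then so is each $\X_\p$, and a module $M$ lies in $\X$ if and only if $M_\p\in\X_\p$ for all primes $\p$; see \cite[Lemma 3.2(1) and Proposition 3.3]{DT}.
\item
Let $R$ be local and $M,N$ nonzero modules.
If $\pd M<\infty$ or $\id N<\infty$, then $\sup\{i\mid\Ext^i_R(M,N)\ne0\}=\depth R-\depth M$; see \cite[Lemma 3.12]{T2011}.
If $\id N<\infty$, then $R$ is Cohen--Macaulay \cite{PS,Rob}.
\item
An arbitrary $R$-module $I$ satisfies $\id I\le n$ as soon as $\Ext^{n+1}_{R_\p}(\kappa(\p),I_\p)=0$ for all primes $\p$; see \cite[Theorem 18.7]{Mat}.
A finitely generated module $N$ over a local ring has $\id N<\infty$ as soon as $\Ext_R^{\gg0}(k,N)=0$.
\item
Let $R$ be a Cohen--Macaulay local ring with a canonical module $\omega$.
Then $\cm(R)$ is contravariantly finite \cite{AB1989}, and each module of finite injective dimension has a finite resolution by finite direct sums of copies of $\omega$; see \cite[Exercise 3.3.28]{BH}.
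\end{enumerate}
\end{rem}
\begin{lem}\label{flat}
Let $\X$ be a resolving subcategory of $\mod R$, let $M\in\mod R$, and let $S$ be a flat $R$-algebra.
\begin{enumerate}[\rm(1)]
\item
Let $f:X\to M$ be a map with $X\in\X$.
If $f$ is a right $\X$-approximation, then $f\otimes S$ is a right $\X_S$-approximation, and the converse holds when $S$ is faithfully flat.
If $f_\p$ is a right $\X_\p$-approximation for all primes $\p$, then $f$ is a right $\X$-approximation.
\item
Each map $Z\to M\otimes S$ with $Z\in\X_S$ factors through $f\otimes S$ for some surjection $f:X\to M$ with $X\in\X$.
\item
If $S$ is faithfully flat and $M\otimes S\in\X_S$, then $M\in\X$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the natural isomorphism $\hom_S(G\otimes S,N\otimes S)\cong\hom_R(G,N)\otimes S$ for $G,N\in\mod R$.
It gives (1) at once.
In (2) we may assume $Z=G\otimes S$ with $G\in\X$.
The given map is then an $S$-linear combination of maps $f_1\otimes S,\dots,f_n\otimes S$ with $f_i:G\to M$.
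Take for $f$ the sum of $(f_1,\dots,f_n):G^{\oplus n}\to M$ and a surjection from a free module.
In (3), apply (2) to the identity of $M\otimes S$.
For the resulting $f$ the map $\hom_R(M,f)\otimes S$ is surjective.
Hence so is $\hom_R(M,f)$, and $f$ splits.
\end{proof}
\begin{dfn}\label{model}
Let $f:X\to M$ be a surjection in $\mod R$, let $\q$ be a prime, and put $S=\widehat{R_\q}$.
Among the decompositions $X\otimes S=Z\oplus Z'$ with $Z'\subseteq\ker(f\otimes S)$, choose one in which $Z$ needs the fewest generators.
Restricting $f\otimes S$ to $Z$ gives an exact sequence
\[
0\to Y\to Z\xrightarrow{\varphi}M\otimes S\to0,
\]
which we call a \emph{minimal model of $f$ at $\q$}.
Note that $(\ker f)\otimes S=Y\oplus Z'$.
\end{dfn}
\begin{rem}\label{rightmin}
In Definition \ref{model}, every $g\in\End_S(Z)$ with $\varphi g=\varphi$ is bijective (compare \cite{KS}).
Indeed, the commutative module-finite $S$-algebra $S[g]$ is a product of local rings, because $S$ is complete.
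In each factor, $g$ or $1-g$ is a unit.
Thus $Z=Z_1\oplus Z_2$, where $g$ restricts to an automorphism of $Z_1$ and $1-g$ to one of $Z_2$.
From $\varphi(1-g)=0$ we get $\varphi(Z_2)=0$, so $Z_2=0$ by the choice of $Z$.
\end{rem}
The next lemma is the basis of all that follows.
It adapts the proof of Wakamatsu's lemma: the extension is formed over $R$, and minimality is invoked only after completing.
\begin{lem}\label{wak}
Let $\X$ be a resolving subcategory of $\mod R$ and $f:X\to M$ a surjection with $X\in\X$.
Let $\p$ be a prime such that $f_\p$ is a right $\X_\p$-approximation.
\begin{enumerate}[\rm(1)]
\item
For each $G\in\X$ there is $s\in R\setminus\p$ with the following property.
If $\q$ is a prime with $s\notin\q$, $S=\widehat{R_\q}$, and $0\to Y\to Z\to M\otimes S\to0$ is a minimal model of $f$ at $\q$, then $\Ext^1_S(G\otimes S,Y)=0$.
\item
If $S=\widehat{R_\p}$ and $0\to Y\to Z\to M\otimes S\to0$ is a minimal model of $f$ at $\p$, then $Y\in(\X_S)^\perp$.
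\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $K=\ker f$.
A set of $n$ generators of $\Ext^1_R(G,K)$ defines an exact sequence $0\to K\xrightarrow{u}L\to G^{\oplus n}\to0$ whose connecting map $\hom_R(G,G^{\oplus n})\to\Ext^1_R(G,K)$ is onto.
Hence $\Ext^1_R(G,u)=0$.
Pushing out $0\to K\to X\to M\to0$ along $u$, we obtain exact sequences
\[
0\to L\to E\xrightarrow{f'}M\to0,\qquad 0\to X\xrightarrow{v}E\to G^{\oplus n}\to0
\]
with $f'v=f$ and $v|_K=u$.
The second shows that $E\in\X$, so $f'_\p$ factors through $f_\p$.
Therefore $sf'=fw$ for some $s\in R\setminus\p$ and some $w:E\to X$.

Take $\q$, $S$ and a minimal model as in the statement.
As $s$ is a unit of $S$, we can form the composite
\[
g:Z\hookrightarrow X\otimes S\xrightarrow{v\otimes S}E\otimes S\xrightarrow{s^{-1}(w\otimes S)}X\otimes S\twoheadrightarrow Z,
\]
where the last map is the projection along $Z'$.
All four maps commute with the surjections onto $M\otimes S$.
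By Remark \ref{rightmin}, $g$ is an automorphism, and so it restricts to an automorphism $g'$ of $Y$.
Restricting the four maps to the kernels of these surjections shows that $g'$ factors through $u\otimes S$.
Consequently $\Ext^1_S(G\otimes S,g')$ is both bijective and zero, which proves the assertion.

(2) Apply (1) with $\q=\p$ to all $G\in\X$, and use that $\X$ is closed under syzygies.
\end{proof}
We need the following case of the key lemma of Mifune and Tanigawa \cite[Lemma 2.3]{MT}.
We include a short version of their argument.
\begin{lem}[Mifune--Tanigawa]\label{MTlem}
Let $R$ be local, $0\to Y\to Z\to k\to0$ an exact sequence in $\mod R$, and $G,N\in\mod R$.
If $\pd G=\infty$ and $\Ext_R^{>0}(G,Y)=0=\Ext_R^{>0}(Z,N)$, then $\id N<\infty$.
\end{lem}
\begin{proof}
Let $F$ be a minimal free resolution of $G$, with Betti numbers $b_i>0$, and let $C^i$ be the module of $i$-cocycles of $\hom_R(F,Y)$.
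There are exact sequences $0\to C^i\to Y^{\oplus b_i}\xrightarrow{\partial}C^{i+1}\to0$ for $i\ge0$.
Since $\m Z\subseteq Y$, the differential of $\hom_R(F,Z)$ sends $Z^{\oplus b_i}$ into $Y^{\oplus b_{i+1}}$, and hence into $C^{i+1}$.
So $\partial$ factors through $Z^{\oplus b_i}$, and $\Ext^{>0}_R(\partial,N)=0$.
For $i>0$ we obtain exact sequences
\[
0\to\Ext^i_R(Y,N)^{\oplus b_i}\to\Ext^i_R(C^i,N)\to\Ext_R^{i+1}(C^{i+1},N)\to0.
\]
In an infinite chain of surjections of noetherian modules, almost all maps are bijective.
Thus $\Ext_R^{\gg0}(Y,N)=0$, and it follows that $\Ext_R^{\gg0}(k,N)=0$.
\end{proof}
\begin{prop}\label{inj}
Let $R$ be local, and let $\X\ne\add R$ be a resolving subcategory such that $k$ has a right $\X$-approximation.
Then all $\Rh$-modules in $(\X_\Rh)^\perp$ have finite injective dimension.
If one of them is nonzero, then $R$ is Cohen--Macaulay and $\X\subseteq\cm(R)$.
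\end{prop}
\begin{proof}
Let $0\ne N\in(\X_\Rh)^\perp$, and choose a nonfree $G\in\X$.
As $\Ext_\Rh^{>0}(\widehat G,N)=0$, Remark \ref{facts}(2) and the Auslander--Buchsbaum formula force $\pd\widehat G=\infty$.
Let $0\to Y\to Z\to k\to0$ be a minimal model at $\m$ of a right $\X$-approximation of $k$.
Then $Z\in\X_\Rh$, and $Y\in(\X_\Rh)^\perp$ by Lemma \ref{wak}(2).
Lemma \ref{MTlem}, applied over $\Rh$, gives $\id N<\infty$.
By Remark \ref{facts}(2), the ring $\Rh$ is Cohen--Macaulay and $\widehat X\in\cm(\Rh)$ for all $X\in\X$.
Both properties descend to $R$.
\end{proof}
The formal fibers enter through the next two lemmas.
\begin{lem}\label{fiber}
Let $S\to T$ be a surjection of local rings with residue field $l$, let $Y$ be an arbitrary $S$-module, and let $e\ge0$.
Assume that $\Ext^i_S(T,Y)$ is a free $T$-module, possibly of infinite rank, for all $i$, and is zero for $i>e$.
\begin{enumerate}[\rm(1)]
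\item
If $T$ is Gorenstein, then $\Ext^n_S(l,Y)=0$ for all $n>e+\dim T$.
\item
If $Y$ is nonzero, finitely generated and of finite injective dimension, then $T$ is Gorenstein.
\end{enumerate}
\end{lem}
\begin{proof}
Put $E^i=\Ext^i_S(T,Y)$.
Since these modules are free, $\rhom_S(T,Y)\cong\bigoplus_{i=0}^eE^i[-i]$ in the derived category of $T$.
The adjunction $\rhom_S(l,Y)\cong\rhom_T(l,\rhom_S(T,Y))$ therefore gives
\[
\Ext^n_S(l,Y)\cong\bigoplus_{i=0}^e\Ext_T^{n-i}(l,T)\otimes_TE^i.
\]
This proves (1).
In (2) we have $E^i\ne0$ when $i$ is the grade of $\ker(S\to T)$ on $Y$, so the formula yields $\Ext_T^{\gg0}(l,T)=0$.
\end{proof}
The first part of the following lemma is a special case of Foxby's results on flat base change \cite{Fox}.
\begin{lem}\label{formal}
Let $R$ be local.
\begin{enumerate}[\rm(1)]
\item
If $R$ has Gorenstein formal fibers and $I$ is an arbitrary $R$-module with $\id_RI<\infty$, then $\id_\Rh(I\otimes\Rh)<\infty$.
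\item
Suppose that, for some $K\in\mod R$, the module $\widehat K$ has a direct summand $Y$ with $\id_\Rh Y<\infty$ and support $\spec\Rh$.
Then $R$ has Gorenstein formal fibers.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P\in\spec\Rh$, and put $\p=P\cap R$, $S=\Rh_P$ and $T=S/\p S$.
For an arbitrary $R$-module $I$, the $T$-module
\[
\Ext^i_S(T,I\otimes S)\cong\Ext^i_R(R/\p,I)_\p\otimes_{\kappa(\p)}T
\]
is free, and it is zero for $i>\id_RI$.
In (1), Lemma \ref{fiber}(1) thus gives $\Ext^n_S(\kappa(P),I\otimes S)=0$ for $n>\id_RI+\dim R$.
This bound is independent of $P$, so Remark \ref{facts}(3) applies.
In (2), the module $\Ext^i_S(T,Y_P)$ is a direct summand of $\Ext^i_S(T,K\otimes S)$, hence free over $T$, and it vanishes for $i\gg0$.
As $Y_P\ne0$, Lemma \ref{fiber}(2) shows that $T$ is Gorenstein.
\end{proof}
\begin{prop}\label{necessary}
Let $R$ be local, and let $\X\ne\add R$ be a resolving subcategory with $k\notin\X$.
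If $k$ has a right $\X$-approximation, then $R$ is Cohen--Macaulay with Gorenstein formal fibers and $\X\subseteq\cm(R)$.
\end{prop}
\begin{proof}
Let $f$ be such an approximation and $0\to Y\to Z\to k\to0$ a minimal model of $f$ at $\m$.
We have $Y\in(\X_\Rh)^\perp$ by Lemma \ref{wak}(2), and $Y\ne0$ by Lemma \ref{flat}(3).
By Proposition \ref{inj}, $R$ is Cohen--Macaulay, $\X\subseteq\cm(R)$ and $\id Y<\infty$.
Since $Y$ is a direct summand of $(\ker f)\otimes\Rh$, by Lemma \ref{formal}(2) it remains to see that $Y$ has full support.

Let $\omega$ be a canonical module of $\Rh$, and take a resolution $0\to\omega^{\oplus b_n}\to\dots\to\omega^{\oplus b_0}\to Y\to0$.
For each minimal prime $P$ of $\Rh$, the length of $Y_P$ is $\sum_i(-1)^ib_i$ times that of $\omega_P\ne0$.
Hence $Y$ is supported at all minimal primes or at none.
As $Y$ is a nonzero submodule of the maximal Cohen--Macaulay module $Z$, it has an associated prime, and this prime is minimal.
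So the first alternative holds.
\end{proof}
We turn to the existence of approximations.
Without a canonical module, we first build an infinitely generated one by the method of Eklof--Trlifaj \cite{ET}.
\begin{lem}\label{big}
Let $\X$ be a resolving subcategory of $\mod R$ and $M\in\mod R$.
There is an exact sequence $0\to I\to Q\to M\to0$ of arbitrary $R$-modules such that
\begin{enumerate}[\rm(1)]
\item
$\Ext_R^{>0}(G,I)=0$ for all $G\in\X$, and
\item
each finite subset of $Q$ lies in a submodule of $Q$ that belongs to $\X$.
\end{enumerate}
If $\Ext^1_R(M,I)=0$ for such a sequence, then $M\in\X$.
\end{lem}
\begin{proof}
We construct an increasing chain of exact sequences $0\to I_n\to Q_n\to M\to0$, beginning with $Q_0$ free of finite rank.
Given the $n$-th one, let $P_n$ be the direct sum of one copy of $G$ for each pair $(G,\xi)$, where $G$ runs over the isomorphism classes in $\X$ and $\xi\in\Ext^1_R(G,I_n)$.
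Let $0\to I_n\to I_{n+1}\to P_n\to0$ be the extension that restricts to $\xi$ on the summand indexed by $(G,\xi)$.
Then $\Ext^1_R(G,I_n)\to\Ext^1_R(G,I_{n+1})$ is zero for all $G\in\X$.
The pushout along $I_n\to I_{n+1}$ is the next sequence, and $Q_{n+1}/Q_n\cong P_n$.
Put $I=\bigcup I_n$ and $Q=\bigcup Q_n$.
Since $\Ext^1_R(G,-)$ commutes with direct limits and $\X$ is closed under syzygies, (1) holds.

We check (2) for each $Q_n$ by induction, the case $n=0$ being clear.
A finite subset of $Q_{n+1}$ lies in a finitely generated submodule $E$ whose image in $P_n$ is a finite subsum $P'$, and $P'\in\X$.
The finitely generated module $E\cap Q_n$ lies in some $X\subseteq Q_n$ with $X\in\X$.
Then $(E+X)\cap Q_n=X$, so $E+X$ is an extension of $P'$ by $X$ and belongs to $\X$.

Finally, if $\Ext^1_R(M,I)=0$, then $Q\to M$ has a section.
Its image lies in a submodule $X\in\X$, of which $M$ is then a direct summand.
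\end{proof}
Part (2) of the next lemma follows from the classification of dominant resolving subcategories by Dao--Takahashi \cite[Theorem 1.4]{DT}, and part (3) belongs to the theory of restricted homological dimensions \cite{CFF}.
We derive both from (1), which is needed again in Section 4.
\begin{lem}\label{dom}
Let $R$ be a Cohen--Macaulay local ring and $\X$ a resolving subcategory of $\mod R$.
\begin{enumerate}[\rm(1)]
\item
Suppose that $\X$ contains a syzygy of $k$.
If $M\in\cm(R)$ and $M_\p\in\X_\p$ for all primes $\p\ne\m$, then $M\in\X$.
\item
If $\X_\p$ contains a syzygy of $\kappa(\p)$ for all primes $\p$, then $\cm(R)\subseteq\X$.
\item
If $J$ is an arbitrary $R$-module with $\id J<\infty$, then $\Ext_R^{>0}(M,J)=0$ for all $M\in\cm(R)$.
\item
One has $\cm(R)_\p=\cm(R_\p)$ for all primes $\p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $0\to I\to Q\to M\to0$ as in Lemma \ref{big}, and a system of parameters $\xx=x_1,\dots,x_d$ of $R$.
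By hypothesis $\Ext^{\gg0}_R(k,I)=0$.
Suppose that $i>d$ and $\Ext_R^{i+1}(k,I)=0$.
The cokernel of an embedding $k\to R/(\xx)$ has finite length, so $\Ext^i_R(k,I)$ is a quotient of $\Ext^i_R(R/(\xx),I)=0$.
By descending induction, $\Ext_R^{>d}(L,I)=0$ for $L=k$, and hence for all $L$ of finite length.

Let $\p\ne\m$.
By Lemma \ref{flat}(2) there is a map $X\to M$ with $X\in\X$ that becomes a split surjection at $\p$.
So multiplication on $M$ by some $s\notin\p$ factors through $X$, and $s$ annihilates $\Ext^{>0}_R(M,I)$.
As $\p$ was arbitrary, a power of $\m$ annihilates $\Ext^{>0}_R(M,I)$.
Put $M_j=M/(x_1,\dots,x_j)M$ for $0\le j\le d$.
For $j>0$ there are exact sequences
\[
\Ext^i_R(M_{j-1},I)\xrightarrow{x_j}\Ext^i_R(M_{j-1},I)\to\Ext^{i+1}_R(M_j,I)\to\Ext_R^{i+1}(M_{j-1},I).
\]
Ascending induction on $j$ shows that $\Ext^i_R(M_j,I)$ is annihilated by a power of $\m$ whenever $i>j$.
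We know that $\Ext_R^{>d}(M_d,I)=0$.
If $j>0$ and $\Ext_R^{>j}(M_j,I)=0$, then for $i\ge j$ the element $x_j$ acts surjectively and nilpotently on $\Ext^i_R(M_{j-1},I)$, so this module is zero.
We arrive at $\Ext_R^{>0}(M,I)=0$, and $M\in\X$ by Lemma \ref{big}.

(2) This follows from (1) by induction on $\dim R$, since the hypothesis is inherited by each $\X_\p$.

(3) The modules $M$ with $\Ext_R^{>0}(M,J)=0$ form a resolving subcategory that contains a syzygy of every $R/\p$.
Apply (2) to it.

(4) The resolving subcategory $\cm(R)_\p$ is contained in $\cm(R_\p)$ and contains a syzygy of every $R_\p$-module.
Apply (2) over $R_\p$.
\end{proof}
\begin{thm}\label{localthm}
Let $R$ be local.
A resolving subcategory $\X$ of $\mod R$ is contravariantly finite if and only if $\X=\add R$, or $\X=\mod R$, or $R$ is Cohen--Macaulay with Gorenstein formal fibers and $\X=\cm(R)$.
\end{thm}
\begin{proof}
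Let $\X$ be contravariantly finite and different from $\add R$ and $\mod R$.
For each $M\in\mod R$, take a minimal model $0\to Y_M\to Z_M\to\widehat M\to0$ at $\m$ of a right $\X$-approximation.
Then $Y_M\in(\X_\Rh)^\perp$ by Lemma \ref{wak}(2), and $\id Y_M<\infty$ by Proposition \ref{inj}.
For $M\notin\X$ we have $Y_M\ne0$ by Lemma \ref{flat}(3), so the same proposition shows that $R$ is Cohen--Macaulay and $\X\subseteq\cm(R)$.
For $M\in\cm(R)$ the sequence splits by Remark \ref{facts}(2), so $\widehat M\in\X_\Rh$ and $M\in\X$.
Hence $\X=\cm(R)$.
Since $\X\ne\mod R$, we have $\dim R>0$ and $k\notin\X$.
The formal fibers are Gorenstein by Proposition \ref{necessary}.

Conversely, $\add R$ and $\mod R$ are always contravariantly finite.
Let $R$ be Cohen--Macaulay of dimension $d$ with Gorenstein formal fibers, and let $M\in\mod R$.
Take $0\to I\to Q\to M\to0$ as in Lemma \ref{big} for $\X=\cm(R)$.
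All $d$-th syzygies lie in $\cm(R)$, so $\Ext_R^{d+1}(N,I)=0$ for all $N\in\mod R$, that is, $\id_RI\le d$.
By Lemma \ref{formal}(1), the $\Rh$-module $I\otimes\Rh$ has finite injective dimension.

The ring $\Rh$ has a canonical module, so there is a right $\cm(\Rh)$-approximation $\psi:Z\to\widehat M$.
Lemma \ref{dom}(3) gives $\Ext^1_\Rh(Z,I\otimes\Rh)=0$, and hence $\psi$ lifts to a map $Z\to Q\otimes\Rh$.
Since $Z$ is finitely generated, the image of this lift lies in $\widehat X$ for some submodule $X\subseteq Q$ with $X\in\cm(R)$.
Let $f:X\to M$ be the restriction of $Q\to M$.
Then $\psi$ factors through $f\otimes\Rh$, and therefore so does every map to $\widehat M$ from a module in $\cm(R)_\Rh\subseteq\cm(\Rh)$.
By Lemma \ref{flat}(1), $f$ is a right $\cm(R)$-approximation.
\end{proof}
\begin{rem}\label{rem_naive}
If $\X$ is contravariantly finite and resolving, then $\X_\Rh$ need not have both properties.
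Take $R=\mathbb{C}[x,y]_{(x,y)}$ and $\X=\mod R$.
The nonzero prime $P=(y-e^x+1)$ of $\Rh$ contracts to zero, so it is not associated to $\widehat M$ for any $M\in\mod R$.
Thus $\X_\Rh$ contains $k$ but not $\Rh/P$, and it is none of the three subcategories in Theorem \ref{int_MT}.
\end{rem}

\section{Proof of the main theorem}
In this section $R$ is any commutative noetherian ring; its dimension may be infinite.
We use the conditions (A1)--(A3) and the subcategories $\X(A,B)$ from the introduction.
As usual, $V(\p)$ is the set of primes containing $\p$, and $D(s)$ is the set of primes not containing $s$.
The first step is to compute the localizations of $\X(A,B)$.
\begin{prop}\label{stalks}
Let $(A,B)$ satisfy {\rm(A1)}, and assume that $R_\q$ is Cohen--Macaulay for all $\q\in B\setminus A$.
Then $\X=\X(A,B)$ is resolving, and
\begin{equation}\label{three}
\X_\q=\begin{cases}
\mod R_\q&\text{if }\q\in A,\\
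\cm(R_\q)&\text{if }\q\in B\setminus A,\\
\add R_\q&\text{if }\q\notin A\cup B.
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{inverse}
A=\{\q\in\spec^+R\mid\X_\q=\mod R_\q\},\qquad B=\{\q\in\sing R\mid\X_\q\ne\add R_\q\}.
\end{equation}
\end{prop}
\begin{proof}
Each subcategory on the right of \eqref{three} is resolving, and $\X$ consists of the modules whose localizations lie in them.
So $\X$ is resolving, the inclusions $\subseteq$ hold, and the third case is settled.

Let $\q\in A\cup B$ and $\p\subseteq\q$.
We show that $\X_\p$ contains a syzygy of $\kappa(\p)$.
This is clear if $R_\p$ is regular.
Otherwise $\q\in\sing R$, and (A1) gives successively $\q\in B$, $\p\in B$ and $V(\p)\subseteq B$.
A theorem of Avramov--Iyengar--Lipman \cite[Theorem 1.1]{AIL} states that, for any $N\in\mod R$, the numbers $\depth R_\rr-\depth N_\rr$ with $\rr\in\spec R$ are bounded above.
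By the depth lemma, some syzygy $W$ of $R/\p$ therefore satisfies $\depth W_\rr\ge\depth R_\rr$ for all primes $\rr$.
It is also free at all primes outside $V(\p)$.
Hence $W\in\X$, and $W_\p$ is the required syzygy.

If $\q\in B\setminus A$, then Lemma \ref{dom}(2) now gives $\X_\q=\cm(R_\q)$.

Let $\q\in A$.
Then $\kappa(\p)\in\X_\p$ for all $\p\subseteq\q$.
For minimal $\p$ this follows from the above and Lemma \ref{dom}(2), applied to the artinian ring $R_\p$.
For the other $\p$ we have $V(\p)\subseteq A$ by (A1), so that $R/\p\in\X$.
Given $N\in\mod R_\q$, take a sequence $0\to I\to Q\to N\to0$ as in Lemma \ref{big} for $\X_\q$.
Then $\Ext^1_{R_\p}(\kappa(\p),I_\p)=0$ for all $\p\subseteq\q$, so $I$ is injective by Remark \ref{facts}(3).
It follows that $N\in\X_\q$.

This proves \eqref{three}.
Together with $A\cap\sing R\subseteq B$, it implies \eqref{inverse}.
\end{proof}
To glue local approximations, we must know how an approximation at $\p$ behaves at a general point of $V(\p)$.
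The next proposition describes this, and it accounts for both the necessity and the sufficiency of (A3).
The filtration in its proof is the device familiar from Nagata's criterion for Gorenstein loci \cite{GM}.
\begin{prop}\label{generic}
Let $\X$ be a resolving subcategory of $\mod R$, and $\p$ a prime such that $R_\p$ is Cohen--Macaulay and $\X_\p=\cm(R_\p)$.
Let $f:X\to M$ be a surjection with $X\in\X$ such that $f_\p$ is a right $\X_\p$-approximation.
Then there is $s\in R\setminus\p$ with the following property.
If $\q\in V(\p)\cap D(s)$, $S=\widehat{R_\q}$, and $0\to Y\to Z\to M\otimes S\to0$ is a minimal model of $f$ at $\q$, then
\[
\id_SY<\infty\iff Y=0\text{ or }R_\q/\p R_\q\text{ is Gorenstein}.
\]
\end{prop}
\begin{proof}
Put $h=\height\p$ and $K=\ker f$.
Choose $\xx=x_1,\dots,x_h\in\p$ forming a system of parameters of $R_\p$, put $R'=R/(\xx)$, and choose $n>0$ with $\p^nR'_\p=0$.
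Let $W$ be an $h$-th syzygy of $R/\p$.
Since $W_\p\in\cm(R_\p)=\X_\p$, it is a direct summand of $G_\p$ for some $G\in\X$.
We can choose $s\in R\setminus\p$ such that the conclusion of Lemma \ref{wak}(1) holds for $G$, and such that after inverting $s$:
\begin{enumerate}[\rm(i)]
\item
$W$ is a direct summand of $G$;
\item
$\p^nR'=0$, and the Koszul complex on $\xx$ is a resolution of $R'$;
\item
the $R/\p$-modules $\p^jR'/\p^{j+1}R'$ for $1\le j<n$ and $\Ext^i_R(R/\p,K)$ for $0\le i\le h$ are free.
\end{enumerate}
Indeed, these are finitely many open conditions, and all of them hold at $\p$.

Let $\q$, $S$ and $Y$ be as in the statement, and put $S'=S/\xx S$ and $T=S/\p S$.
Then $\pd_SS'\le h$ by (ii), and $\p S'$ has a finite filtration with $T$-free quotients by (ii) and (iii).
From (i) and Lemma \ref{wak}(1) we get
\[
\Ext_S^{h+1}(T,Y)\cong\Ext^1_S(W\otimes S,Y)=0.
\]
Suppose that $i>h$ and $\Ext^i_S(T,Y)=0$.
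The filtration gives $\Ext^i_S(\p S',Y)=0$, and the exact sequence
\[
\Ext^i_S(\p S',Y)\to\Ext^{i+1}_S(T,Y)\to\Ext^{i+1}_S(S',Y)=0
\]
gives $\Ext_S^{i+1}(T,Y)=0$.
Thus $\Ext_S^{>h}(T,Y)=0$.
For $i\le h$, the module $\Ext^i_S(T,Y)$ is a direct summand of $\Ext^i_R(R/\p,K)\otimes S$, so it is free over the local ring $T$ by (iii).
Since $T$ is the completion of $R_\q/\p R_\q$, the equivalence follows from Lemma \ref{fiber}.
\end{proof}
\begin{thm}\label{mainthm}
The assignment $(A,B)\mapsto\X(A,B)$ is a bijection from the set of admissible pairs onto the set of contravariantly finite resolving subcategories of $\mod R$.
Its inverse is given by \eqref{inverse}.
\end{thm}
\begin{proof}
By Proposition \ref{stalks}, the assignment is injective and its values are resolving.
Two things remain to be proved.

(a) \emph{Every contravariantly finite resolving subcategory $\X$ comes from an admissible pair.}

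Each $\X_\q$ is resolving and contravariantly finite, by Remark \ref{facts}(1) and Lemma \ref{flat}(1).
By Theorem \ref{localthm}, each prime $\q$ is of at least one of the following types.
\begin{enumerate}
\item[(F)] $\X_\q=\add R_\q$.
\item[(C)] $R_\q$ is Cohen--Macaulay and $\X_\q=\cm(R_\q)$.
\item[(M)] $\X_\q=\mod R_\q$.
\end{enumerate}
Each type is inherited by all primes contained in $\q$; for (C) this is Lemma \ref{dom}(4).
On $\spec^+R$ type (M) excludes the other two, and on $\sing R$ type (F) excludes the other two.
Hence the pair $(A,B)$ defined by \eqref{inverse} satisfies (A1).
Moreover, (M) is equivalent to (C) outside $\spec^+R$, and (F) is equivalent to (C) outside $\sing R$.
So the primes in $B\setminus A$ are of type (C), and those outside $A\cup B$ are of type (F).
Thus \eqref{three} holds, and $\X=\X(A,B)$ by Remark \ref{facts}(1).

Let $\q\in B\setminus A$.
Either $R_\q$ is artinian, or $\cm(R_\q)$ differs from both $\add R_\q$ and $\mod R_\q$ and Theorem \ref{localthm} applies.
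In both cases $R_\q$ has Gorenstein formal fibers, which proves (A2).

For (A3), let $\p\in\spec^+R$.
We may assume that $V(\p)$ meets $B\setminus A$, so that $\p$ is of type (C).
Let $f$ be a right $\X$-approximation of $R/\p$, and take $s$ as in Proposition \ref{generic}.
Let $\q\in V(\p)\cap D(s)$ lie in $B\setminus A$, put $S=\widehat{R_\q}$, and let $0\to Y\to Z\to S/\p S\to0$ be a minimal model of $f$ at $\q$.
By Lemma \ref{wak}(2) we have $Y\in(\X_S)^\perp$.
As $\X_\q=\cm(R_\q)$, the subcategory $\X_S$ contains a syzygy of the residue field of $S$, and hence $\id_SY<\infty$.
Furthermore $Z\in\cm(S)$, while $S/\p S$ is nonzero of dimension less than $\dim S$ because $\height\p>0$.
So $Y\ne0$, and $R_\q/\p R_\q$ is Gorenstein by Proposition \ref{generic}.

(b) \emph{If $(A,B)$ is admissible, then $\X=\X(A,B)$ is contravariantly finite.}

Fix $M\in\mod R$.
For a map $f:X\to M$ with $X\in\X$, let $U(f)$ be the set of primes $\q$ such that $f_\q$ is a right $\X_\q$-approximation.
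By \eqref{three}, if $f$ is surjective, then $U(f)$ contains all primes outside $A\cup B$.
\begin{claim*}
For each prime $\p$ there are such a map $f$ and an element $s\in R\setminus\p$ with $V(\p)\cap D(s)\subseteq U(f)$.
\end{claim*}
If $M_\p\in\X_\p$, then Lemma \ref{flat}(2) provides $f$ such that $f_\p$ is a split surjection.
It is then a split surjection on a neighborhood of $\p$, and we are done.
If $V(\p)$ does not meet $A\cup B$, then any surjection from a free module will do.

So assume that $M_\p\notin\X_\p$ and that $V(\p)$ meets $A\cup B$.
Since $\X_\p\ne\mod R_\p$, formula \eqref{three} shows that $V(\p)\cap A=\emptyset$.
Hence there is $\q_0\in B\setminus A$ containing $\p$.
By \eqref{three} and Lemma \ref{dom}(4), the ring $R_\p$ is Cohen--Macaulay and $\X_\p=\cm(R_\p)$.
Using $\X_\p\ne\mod R_\p$ again, we get $\p\in\spec^+R$.
By (A2) and Theorem \ref{localthm}, the module $M_{\q_0}$ has a right $\X_{\q_0}$-approximation.
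By Lemma \ref{flat}(2), it factors through $f_{\q_0}$ for some surjection $f:X\to M$ with $X\in\X$.
Then $\q_0\in U(f)$, and hence $\p\in U(f)$.

Choose $s\in R\setminus\p$ that works both in (A3) and in Proposition \ref{generic}, and let $\q\in V(\p)\cap D(s)$.
If $\q\notin B$, then $\q\in U(f)$ because $f$ is surjective and $\q\notin A$.
If $\q\in B$, then $R_\q/\p R_\q$ is Gorenstein.
Thus, with $S=\widehat{R_\q}$, a minimal model $0\to Y\to Z\to M\otimes S\to0$ of $f$ at $\q$ has $\id_SY<\infty$.
As $\X_S\subseteq\cm(S)$, Remark \ref{facts}(2) gives $Y\in(\X_S)^\perp$.
Therefore $f\otimes S$ is a right $\X_S$-approximation, and $\q\in U(f)$ by Lemma \ref{flat}(1) applied to $R_\q\to S$.
The claim is proved.

Let $F(f)$ be the closure of $\spec R\setminus U(f)$.
Since $\spec R$ is a noetherian space, we can choose $f:X\to M$ with $F(f)$ minimal.
Suppose that $F(f)\ne\emptyset$, and write $F(f)=V(\p)\cup F'$ with $F'$ closed and $\p\notin F'$.
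Let $f':X'\to M$ and $s$ be given by the claim for $\p$.
The map $g=(f,f'):X\oplus X'\to M$ satisfies $U(g)\supseteq U(f)\cup U(f')$, so that
\[
F(g)\subseteq V(\p+sR)\cup F'\subsetneq F(f).
\]
This contradicts the choice of $f$.
Hence $U(f)=\spec R$, and $f$ is a right $\X$-approximation by Lemma \ref{flat}(1).
\end{proof}

\section{Further applications}
We first make Theorem \ref{mainthm} explicit for some classes of rings, and then return to local rings to prove Theorem \ref{int_app}.
\begin{cor}\label{cor_affine}
Let $R$ be a domain of dimension at least two which is finitely generated over an algebraically closed field.
Let $c$ be the number of connected components of $\sing R$ contained in the Cohen--Macaulay locus of $R$.
Then $\mod R$ has exactly $2^c+1$ contravariantly finite resolving subcategories.
\end{cor}
\begin{proof}
Since $R$ is excellent, (A3) and the condition on formal fibers in (A2) hold automatically.
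Also $\sing R$ is closed, so its saturated subsets are the unions of its connected components.
Any two closed points of $\spec R$ lie on an irreducible curve \cite[\S6, Lemma]{Mum}, whose generic point is in $\spec^+R$.
Hence the only saturated subsets of $\spec^+R$ are $\emptyset$ and $\spec^+R$.
For $A=\emptyset$ there are $2^c$ admissible choices of $B$, while $A=\spec^+R$ forces $B=\sing R$.
\end{proof}
\begin{ex}
Dimension one is different.
Over a Dedekind domain, the admissible pairs are the pairs $(A,\emptyset)$ with $A$ any set of maximal ideals, and $\X(A,\emptyset)$ consists of the modules whose torsion submodule is supported in $A$.
In particular, $\mod\mathbb{Z}$ has uncountably many contravariantly finite resolving subcategories.
\end{ex}
The next corollary determines exactly the Cohen--Macaulay rings over which all modules have right approximations by maximal Cohen--Macaulay modules.
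\begin{cor}\label{cor_cm}
For a Cohen--Macaulay ring $R$, the subcategory $\cm(R)$ is contravariantly finite if and only if the following two conditions hold.
\begin{enumerate}[\rm(1)]
\item
$R_\q$ has Gorenstein formal fibers for all primes $\q$.
\item
For each $\p\in\spec^+R$ there is $s\in R\setminus\p$ such that $(R/\p)_s$ is Gorenstein.
\end{enumerate}
In particular, $\cm(R)$ is contravariantly finite over every excellent Cohen--Macaulay ring.
\end{cor}
\begin{proof}
We have $\cm(R)=\X(\emptyset,\sing R)$.
By Proposition \ref{stalks} and Theorem \ref{mainthm}, this is contravariantly finite if and only if $(\emptyset,\sing R)$ is admissible.
Condition (A2) is equivalent to (1), because regular local rings have Gorenstein formal fibers.
Condition (A3) is (2) restricted to the primes in $\sing R$.
If $V(\p)$ is not contained in $\sing R$, then $R_\p$ is regular, so $\p R_s$ is generated by a regular sequence for some $s\notin\p$.
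Then $R_\q/\p R_\q$ is Gorenstein for all $\q\in V(\p)\cap D(s)$ outside $\sing R$.
Hence (A3) is equivalent to (2).
\end{proof}
\begin{ex}\label{ex_local}
\begin{enumerate}[\rm(1)]
\item
Heitmann \cite{Hei} proved that a complete local ring of depth at least two in which no nonzero integer is a zerodivisor is the completion of a local unique factorization domain.
Let $R$ be such a domain with $\Rh=\mathbb{C}[[x^3,x^2y,xy^2,y^3]]$.
It is Cohen--Macaulay and not Gorenstein, so it has no canonical module by \cite[Corollary 3.3.19]{BH}.
Its formal fibers are Gorenstein, since $\Rh$ is regular at all nonmaximal primes.
Thus $\cm(R)$ is contravariantly finite.
\item
Ferrand and Raynaud \cite{FR} constructed a local domain $R$ of dimension one whose generic formal fiber is not Gorenstein.
For this Cohen--Macaulay ring, $\add R$ and $\mod R$ are the only contravariantly finite resolving subcategories.
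\item
Hochster's construction \cite{Hoc}, applied to the curve $\mathbb{C}[t^3,t^4,t^5]$, gives a domain $R$ of dimension one with infinitely many maximal ideals, at each of which it is excellent and not Gorenstein.
By Corollary \ref{cor_cm}, $\cm(R)$ is contravariantly finite.
The polynomial ring $R[z]$ satisfies condition (1) of that corollary but violates (2) at the prime $(z)$, so $\cm(R[z])$ is not contravariantly finite.
Hence (A3) can be neither omitted nor extended to minimal primes.
\end{enumerate}
\end{ex}
\begin{cor}\label{cor_hens}
The following are equivalent for a Cohen--Macaulay local ring $R$.
\begin{enumerate}[\rm(1)]
\item $\cm(R)$ is contravariantly finite.
\item $k$ has a right $\cm(R)$-approximation.
\item $R$ has Gorenstein formal fibers.
\item The henselization $R^h$ has a canonical module.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{localthm} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial.
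Condition (3) holds if $R$ is regular or artinian, and in the other cases it follows from (2) by Proposition \ref{necessary}.

(3)$\Rightarrow$(4):
Let $\omega$ be a canonical module of $\Rh$.
Injective $\Rh$-modules are injective over $R$ by flatness, so $\id_R\omega<\infty$.
Regard $\omega\otimes\Rh$ as an arbitrary $\Rh$-module through the second factor.
It has finite injective dimension by Lemma \ref{formal}(1), and hence so does the kernel of the multiplication map $\omega\otimes\Rh\to\omega$.
By Lemma \ref{dom}(3), this map has an $\Rh$-linear section.
The image of the section lies in $N\otimes\Rh$ for some finitely generated $R$-submodule $N\subseteq\omega$, so $\omega$ is a direct summand of $\widehat N$.

Since $R^h$ is henselian, $N\otimes R^h$ is a direct sum of modules $N_i$ with local endomorphism rings; see \cite[Theorem 1.8]{LW}.
The endomorphism ring of $\widehat{N_i}$ is the completion of that of $N_i$, so it is local too.
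As $\omega$ is indecomposable, the Krull--Schmidt theorem over $\Rh$ gives $\omega\cong\widehat{N_i}$ for some $i$.
This $N_i$ is a canonical module of $R^h$.

(4)$\Rightarrow$(3):
By Lemma \ref{formal}(2), $R^h$ has Gorenstein formal fibers.
The map $R\to R^h$ is a direct limit of \'etale maps, so $(P\cap R)\Rh_P=(P\cap R^h)\Rh_P$ for all $P\in\spec\Rh$.
Hence $R$ has Gorenstein formal fibers as well.
\end{proof}
Thus the canonical module assumed in \cite[Corollary 4.1]{MT} is indispensable over henselian rings, although it is not needed over general local rings.
We next sharpen Proposition \ref{necessary}.
\begin{prop}\label{prop_k}
Let $R$ be local, and let $\X\ne\add R$ be a resolving subcategory with $k\notin\X$.
If $k$ has a right $\X$-approximation, then $R$ is Cohen--Macaulay with Gorenstein formal fibers and $\cm_0(R)\subseteq\X\subseteq\cm(R)$.
In particular, $\X=\cm(R)$ if $R$ has an isolated singularity.
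\end{prop}
\begin{proof}
Put $d=\dim R$, and let $W=\syz^d_Rk$ be the $d$-th syzygy in the minimal free resolution of $k$.
By Proposition \ref{necessary} and Lemma \ref{dom}(1), it suffices to prove that $W\in\X$.
Let $f:X\to k$ be a right $\X$-approximation, and $0\to Y\to Z\to k\to0$ a minimal model of $f$ at $\m$.
We have $\id Y<\infty$ by Lemma \ref{wak}(2) and Proposition \ref{inj}.
Hence $f\otimes\Rh$ is a right $\cm(\Rh)$-approximation, and $f$ is a right $\cm(R)$-approximation by Lemma \ref{flat}(1).

For a regular element $x\in\m\setminus\m^2$ one has $\m/x\m\cong k\oplus\m/(x)$.
Taking syzygies over $R/(x)$ shows that $\syz^{n-1}_{R/(x)}k$ is a direct summand of $\syz^n_Rk/x\syz^n_Rk$ for all $n>0$ (see also \cite{T2006}).
Choose a regular sequence $\xx=x_1,\dots,x_d$ in $\m$ with $x_j\notin\m^2+(x_1,\dots,x_{j-1})$ for all $j$.
By iteration, there is a split surjection $W/\xx W\to k$.
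Its composite with $W\to W/\xx W$ factors through $f$, since $W\in\cm(R)$.
Reducing modulo $\xx$, we see that $k$ is a direct summand of $X/\xx X$.

Take $0\to I\to Q\to W\to0$ as in Lemma \ref{big} for $\X$.
Since $\xx$ is $X$-regular and $\Ext_R^{>0}(X,I)=0$, we have $\Ext_R^{>d}(X/\xx X,I)=0$.
Therefore $\Ext^1_R(W,I)\cong\Ext_R^{d+1}(k,I)=0$, and $W\in\X$.
\end{proof}
Finally, let $C$ be a semidualizing module over a local ring $R$, that is, a module such that $R\to\End_R(C)$ is bijective and $\Ext_R^{>0}(C,C)=0$.
The totally $C$-reflexive modules form a resolving subcategory $\G_C(R)$ with $C\in\G_C(R)^\perp$; see \cite{ATY}.
The result below is \cite[Corollary 4.3]{MT} without the assumption that the approximation is minimal.
Its case $C=R$ is Theorem \ref{int_app}(3).
\begin{cor}\label{cor_gc}
Let $R$ be local and $C$ a semidualizing module with $\G_C(R)\ne\add R$.
If $k$ has a right $\G_C(R)$-approximation, then $R$ is Cohen--Macaulay with canonical module $C$.
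\end{cor}
\begin{proof}
The nonzero module $\widehat C$ lies in $(\G_C(R)_\Rh)^\perp$.
By Proposition \ref{inj}, $R$ is Cohen--Macaulay and $\id_RC=\id_\Rh\widehat C<\infty$.
A semidualizing module of finite injective dimension is a canonical module.
\end{proof}

\end{document}
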